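\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Multiple eigenvalues of regular elements]{Multiple eigenvalues of regular semisimple elements and the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simple algebraic groups, eigenvalue multiplicities, regular elements, Coxeter number}
\subjclass{20G05}
\maketitle

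{\it Abstract.} Let $G$ be a simple algebraic group in characteristic $p\geq0$ with Coxeter number $h$, let $V$ be a non-trivial $p$-restricted irreducible $G$-module, and let $s$ be a regular semisimple element. Testerman and Zalesski showed that, outside a list of modules, if $s$ has at most one multiple eigenvalue on $V$ then the roots take pairwise distinct values at $s$. We reach this conclusion when $s$ has up to $h-1$ multiple eigenvalues. We determine all exceptional modules and the exact threshold for each of them. If $p\nmid h$, there is no module for which $h-1$ can be replaced by $h$.

\section{Introduction}

Throughout, $F$ is an algebraically closed field of characteristic $p\geq 0$, $G$ is a simply connected simple algebraic group of rank $n$ over $F$, and $T$ is a maximal torus of $G$. An element $s\in T$ is \emph{regular} when no root takes the value $1$ at $s$. Following Testerman and Zalesski \cite{TZ22}, we call $s$ \emph{strongly regular} when the roots take pairwise distinct values at $s$. (The journal version of \cite{TZ22} uses the term \emph{Ad-regular}.) The two notions coincide for $(G,p)=(A_1,2)$, and we exclude this case once and for all.

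An eigenvalue or a weight is \emph{multiple} if its multiplicity exceeds $1$. We ask how many multiple eigenvalues are forced by a failure of strong regularity.

\begin{defi}
Let $\Sigma$ be the set of elements of $T$ that are regular but not strongly regular. For a $G$-module $V$ and $s\in T$, let $r(s,V)$ be the number of distinct multiple eigenvalues of $s$ on $V$. Put $r(V)=\min_{s\in\Sigma}r(s,V)$.
\end{defi}

In these terms, the main results of \cite[Theorems 1.2, 1.4, 1.5]{TZ22} classify the $p$-restricted irreducible modules with $r(V)=0$ and with $r(V)\leq 1$. Non-regular elements with $r(s,V)\leq1$ were treated in \cite{TZ21}. For regular $s$ with $r(s,V)\le 1$, Zalesski \cite{Z23} later bounded the multiplicity of the multiple eigenvalue by $n+1$. These works use the fact that a non-central element with $r(s,V)\leq1$ exists only if no non-zero weight of $V$ is multiple \cite{TZ21}, and such modules are known \cite{TZ14}.

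Our main result allows any number of multiple eigenvalues below the Coxeter number $h$ of $G$. Recall that $h=n+1$, $2n$, $2n$, $2n-2$ for $A_n$, $B_n$, $C_n$, $D_n$, and $h=6,12,12,18,30$ for $G_2,F_4,E_6,E_7,E_8$.

\begin{theo}\label{main}
Let $s\in T$ be regular and let $V$ be an irreducible $G$-module with $p$-restricted highest weight $\om\neq0$. Suppose that $s$ has fewer than $h$ multiple eigenvalues on $V$. Then either $s$ is strongly regular, or $(G,\om)$ appears in Table~$\ref{tab}$.
\end{theo}

The table is at the end of the paper. Besides the exceptions already present in \cite[Theorem 1.4]{TZ22}, it contains only the following, up to graph automorphisms:
\begin{itemize}
\item the highest root;
\item $2\om_1$ for $B_n$ and $D_n$, and $2\om_2$ for $(G,p)=(A_3,3)$ and $(C_2,5)$;
\item $\om_1+\om_2$ for $(G,p)=(A_n,3)$ and $(C_2,5)$.
\end{itemize}
For instance, a regular semisimple element of $E_8$ is strongly regular as soon as it has at most $29$ multiple eigenvalues on one non-trivial $p$-restricted irreducible module other than the adjoint module. Both the table and the bound are exact, in the following sense.

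\begin{theo}\label{exact}
Let $V$ be irreducible with $p$-restricted highest weight $\om\neq 0$.

$(1)$ If $(G,\om)$ appears in Table~$\ref{tab}$, then $r(V)$ has the value recorded there, which is less than $h$.

$(2)$ Otherwise $r(V)=h$ if $p\nmid h$, and $r(V)\in\{h,h+1\}$ if $p\mid h$.
\end{theo}

The Coxeter number enters through a bound for the total number of eigenvalues. It refines the classical fact, due to Kostant \cite{Ko} over $\mathbb C$, that a regular semisimple element has order at least $h$ modulo the centre.

\begin{theo}\label{distinct}
A regular element of $T$ has at least $h$ distinct eigenvalues on every non-trivial irreducible $G$-module.
\end{theo}

Elements of small order prevent us from going beyond $h$ in Theorem \ref{main}. For large highest weights they are the only obstruction. The next statement also covers non-regular elements. Here $e(G)\in\{1,2,3\}$ is the ratio of the squared lengths of long and short roots.

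\begin{theo}\label{growth}
Let $p=0$ or $p>e(G)$, and let $V$ be irreducible with $p$-restricted highest weight $\sum a_i\om_i$, where $a=\sum a_i\geq3$. Let $s\in T$ be non-central and not strongly regular, of order $o\leq\infty$ modulo $Z(G)$. Then $r(s,V)\geq\min\{o,a-1\}$. If $s$ is regular, then $r(s,V)\geq \min\{o,(a-1)h/2\}$.
\end{theo}

Finally we consider weights that are not $p$-restricted. A Frobenius twist does not change $r(s,V)$, so only tensor products remain. Part (1) below raises the threshold in the first assertion of \cite[Theorem 1.7]{TZ22}, and part (2) is a converse.

\begin{theo}\label{tensor}
Let $p\neq0$ and let $V$ be irreducible with highest weight $\sum p^i\lam_i$, where the $\lam_i$ are $p$-restricted and at least two are non-zero.

$(1)$ If $n=1$, or if some non-zero $\lam_i$ is not in the block $r(V)=0$ of Table~$\ref{tab}$, then $r(V)\geq h$.

$(2)$ In all other cases $r(V)=0$, provided that $p>2e(G)$.
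\end{theo}

Thus for $p=0$ or $p>2e(G)$ we obtain all irreducible modules with $r(V)<h$. Part (2) can fail for $p\leq 2e(G)$ (Remark \ref{last}), and we do not determine $r(V)$ for those tensor products.

The proof of Theorem \ref{main} is organized by the \emph{level} of $\om$, defined below. At level at least $3$, one coincidence between roots can be translated to give $h$ multiple eigenvalues. At level at most $2$, we show that the multiple weights form a saturated set. This leaves a few families of modules and the small characteristics, which are treated directly. The main theorems of \cite{TZ22} are not used.

\medskip
{\bf Notation.} The conditions $p>a$, $p\neq a$ and $p\nmid a$, for a positive integer $a$, include the case $p=0$. We write $\Om$, $R$, $\Phi$ and $W$ for the weight lattice, root lattice, root system and Weyl group. The simple roots $\al_i$, fundamental weights $\om_i$ and vectors $\ep_i$ are as in \cite{Bo}, and $(c_1,\ldots,c_k)$ stands for $\sum c_i\ep_i$. Unless stated otherwise, $n\geq3$ for $B_n$, $n\geq 2$ for $C_n$ and $n\geq4$ for $D_n$. If $e(G)=1$, all roots are called long.

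Put $\pr\mu\al=2(\mu,\al)/(\al,\al)$. The highest root is $\theta$, and the \emph{level} of a dominant weight $\lam$ is $\ell(\lam)=\pr\lam\theta$. We write $\mu\preceq\lam$ if $\lam-\mu$ is a non-negative integral combination of simple roots. The union of the $W$-orbits of the dominant weights $\mu\preceq\lam$ is $\Pi(\lam)$, and $V_\lam$ is the irreducible module of highest weight $\lam$.

For a module $V$, the set of weights is $\Om(V)$ and the set of multiple weights is $M(V)$. For $S\subseteq\Om$ put $S(s)=\{\mu(s):\mu\in S\}$. We say that $s$ \emph{separates} $S$ if $\mu\mapsto\mu(s)$ is injective on $S$. A \emph{relation} of $s$ is a non-zero $\ga\in\Phi+\Phi$ with $\ga(s)=1$. So $s$ has a relation exactly when it is not strongly regular, and a relation of a regular element is not a root.

\section{Preliminaries}

A $W$-stable set $S\subseteq \Om$ is \emph{saturated} if $\mu-\al\in S$ whenever $\mu\in S$, $\al\in\Phi$ and $\pr\mu\al>0$. We use the following standard facts \cite[Ch.~VIII, \S7]{Bo8}. The set $\Pi(\lam)$ is the set of weights of the Weyl module of highest weight $\lam$, and it is the least saturated set containing $\lam$. If $\lam\ne\mu\in\Pi(\lam)$, then $\mu+\al_i\in\Pi(\lam)$ for some $i$. We have $|\pr\mu\al|\leq\ell(\lam)$ for $\mu\in\Pi(\lam)$ and $\al$ long. Finally, by Proposition 10 there,
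\begin{equation}\label{sum}
\Pi(\lam)+\Pi(\nu)=\Pi(\lam+\nu).
\end{equation}

\begin{theo}[Premet {\cite[Theorem 1]{Pr}}]\label{premet}
If $p>e(G)$ and $\lam$ is $p$-restricted, then $\Om(V_\lam)=\Pi(\lam)$.
\end{theo}

The next statement is the part of level at most $2$ of \cite[Theorem 1.2(1), Tables 1, 2]{TZ14}, which builds on work of Seitz and of Zalesski and Suprunenko. Those tables are to be read up to graph automorphisms.

\begin{theo}\label{list}
Let $p>e(G)$ and let $\om\neq0$ be $p$-restricted, with $\ell(\om)\leq2$ and $M(V_\om)\subseteq\{0\}$. Then $(G,\om)$ appears in Table~$\ref{tab}$, or one of the following holds:

{\rm(a)} $G=A_2$, $p=2$ and $\om=\theta$;

{\rm(b)} $\om=2\om_2$, and either $G=A_3$, $p\neq2,3$, or $G=C_2$, $p\neq2,5$;

{\rm(c)} $G=A_n$, $n\geq4$, $p=3$, $\om=\om_i+\om_j$ with $j\in\{i,i+1\}$, $4\leq i+j\leq 2n-2$;

{\rm(d)} $G=C_n$, $n\geq3$, $p=5$ and $\om\in\{\om_{n-1}+\om_n,2\om_n\}$.
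\end{theo}

The same tables (see also \cite[Tables 2, 3]{TZ22}) show that $M(V_\om)=\{0\}$ in (a), in (b) and for the starred entries of Table \ref{tab}. For the other entries of Table \ref{tab}, $M(V_\om)$ is empty.

The following lemma is our basic tool. Its proof combines the classical description of torus elements by points of an alcove with a walk along the extended simple roots. The walk is suggested by Kostant's cyclic element \cite{Ko}.

\begin{lemma}\label{cox}
If $s\in T$ is regular and $\lam\neq0$ is dominant, then $|\Pi(\lam)(s)|\geq h$.
\end{lemma}

\begin{proof}
The group $\Om(s)\leq F^\times$ is finitely generated with cyclic torsion subgroup, so it embeds in $\mathbb R/\ZZ$. As $\Om$ is free, there is an additive map $x:\Om\to\mathbb R$ such that $\mu(s)=1$ if and only if $x(\mu)\in\ZZ$. Since $s$ is regular, $x$ lies in an open alcove. We may add an element of the coroot lattice to $x$, and we may replace $s$ by a $W$-conjugate. So assume that $0<x(\al)<1$ for all positive roots $\al$.

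Put $\al_0=-\theta$ and write $\sum_{i=0}^n m_i\al_i=0$ with $m_0=1$. Then $m_i>0$ and $\sum m_i=h$. Set $t_0=1+x(\al_0)$ and $t_i=x(\al_i)$ for $i>0$. All $t_i$ are positive, and $\sum m_it_i=1$.

We construct an infinite walk in $\Pi(\lam)$, starting at $\lam$, in which each step adds one of $\al_0,\ldots,\al_n$. At a weight $\mu\neq0$ we have $(\mu,\al_i)<0$ for some $i$, and we move to $\mu+\al_i$. If we arrive at $0$, we have come from some $-\al_i$, and we move to its $W$-conjugate $\al_i$.

As $\Pi(\lam)$ is finite, the walk contains a closed piece $\mu_0,\ldots,\mu_N=\mu_0$ with $N>0$. The linear relation among the $\al_i$ is unique up to a scalar. Hence, for some integer $k>0$, this piece uses each $\al_i$ exactly $km_i$ times, and $N=kh$. Let $u_j$ be the sum of the numbers $t_i$ attached to its first $j$ steps. Then
$$0=u_0<u_1<\cdots<u_N=k,\qquad u_j\equiv x(\mu_j-\mu_0)\pmod{\ZZ}.$$
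One of the $k$ intervals $[c,c+1)$, $0\le c<k$, contains at least $h$ of the numbers $u_0,\ldots,u_{N-1}$. The corresponding weights take distinct values at $s$.
\end{proof}

If $\ga\neq0$, $\ga(s)=1$ and $\mu,\mu+\ga\in\Om(V)$, then $\mu(s)$ is a multiple eigenvalue on $V$. The next two lemmas use this to count, along the lines of an argument in \cite{TZ21}; compare \cite[Lemma 2.4]{TZ22}.

\begin{lemma}\label{shift}
Let $s\in T$, and let $\lam,\nu$ be dominant weights with $\Pi(\lam+\nu)\subseteq\Om(V)$. If $s$ does not separate $\Pi(\lam)$, then $r(s,V)\geq|\Pi(\nu)(s)|$. This applies whenever $\ell(\lam)\geq2$ and $s$ is not strongly regular.
\end{lemma}

\begin{proof}
Let $\eta\neq\eta'$ in $\Pi(\lam)$ have the same value at $s$. For each $\kappa\in\Pi(\nu)$, so do the weights $\eta+\kappa$ and $\eta'+\kappa$ of $V$. This gives the inequality.

By \eqref{sum}, the set $\Pi(\lam)-\Pi(\lam)$ is saturated. If $\ell(\lam)\geq2$, then $\lam-2\theta\in\Pi(\lam)$. So this set contains $2\theta$, and hence contains $\Pi(2\theta)\supseteq\Phi+\Phi$. In particular it contains every relation of $s$.
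\end{proof}

\begin{lemma}\label{tens}
We have $r(s,U\otimes U')\geq r(s,U)$. If $r(s,U)\geq1$, then also $r(s,U\otimes U')\geq|\Om(U')(s)|$.
\end{lemma}

\begin{proof}
The product of a multiple eigenvalue on $U$ and any eigenvalue on $U'$ is a multiple eigenvalue on $U\otimes U'$.
\end{proof}

\begin{lemma}\label{adj}
Suppose that $\Phi\subseteq\Om(V)$ and $0\in M(V)$. Then $r(V)\geq2$, and $r(V)\geq3$ if $p=2$.
\end{lemma}

\begin{proof}
Let $s\in\Sigma$ and $c=\al(s)=\be(s)$ for roots $\al\neq\be$. The eigenvalues $1,c,c^{-1}$ are multiple. We have $c\neq1$, and so $c\neq c^{-1}$ if $p=2$.
\end{proof}

\begin{lemma}\label{generic}
Let $V$ be irreducible and let $0\neq\ga\in\Phi+\Phi$. Suppose that $\ZZ\ga$ contains no root, and that $\ga=d\ga_0$ with $\ga_0$ primitive in $R$ and $p\nmid d$. Then there is $s\in\Sigma$ such that two weights of $V$ have the same value at $s$ if and only if they are congruent modulo $\ZZ\ga$.
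\end{lemma}

\begin{proof}
Write $R=\ZZ\ga_0\oplus R'$. Consider the homomorphisms $\chi:R\to F^\times$ sending $\ga_0$ to a fixed primitive $d$-th root of unity. They form an irreducible variety, and for $\eta\in R\setminus\ZZ\ga$ the condition $\chi(\eta)=1$ defines a proper closed subset. Choose $\chi$ outside these subsets for the finitely many such $\eta$ in $\Phi\cup(\Om(V)-\Om(V))$. As $F^\times$ is divisible, $\chi$ extends to $\Om$, and so it is evaluation at some $s\in T$. This element has the required properties.
\end{proof}

\section{Reduction to modules without multiple non-zero weights}

\begin{propo}\label{high}
If $\Om(V)=\Pi(\om)$ and $\ell(\om)\geq3$, then $r(V)\geq h$.
\end{propo}

\begin{proof}
Let $s\in\Sigma$. By Lemmas \ref{cox} and \ref{shift}, it suffices to find $\lam+\nu\in\Pi(\om)$ with $\lam,\nu$ dominant, $\ell(\lam)\geq2$ and $\nu\neq0$. In type $A_n$ all fundamental weights have level $1$, so $\om$ itself has this form.

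In the other types exactly one simple root $\al_k$ is not orthogonal to $\theta$, and $\pr{\al_k}\theta=1$. Descending from $\om$ to the lowest weight by simple roots, we meet a weight $\mu\in\Pi(\om)$ with $\pr\mu\theta=3$. Choose such a $\mu$ of least length. Then $|\pr\mu\al|\leq1$ for all roots $\al$ orthogonal to $\theta$, since otherwise one of $\mu\pm\al$ would be a shorter choice. Conjugating, we may assume that $\pr\mu{\al_j}\geq0$ for $j\neq k$. So $\mu$ is zero or minuscule on each component of the Dynkin diagram with node $k$ removed. Together with $\pr\mu\theta=3$, this leaves the following possibilities.
$$\begin{array}{c|l|l}
G&\mu=\theta+\nu,\ \text{where }\nu\text{ is}&\mu=2\theta-\al_k\\ \hline
B_n&\om_1,\ \om_n&\\
C_n&\om_1,\ \om_2&\\
D_n&\om_1,\ \om_{n-1},\ \om_n&(2,1,1)\\
E_6&\om_1,\ \om_6&\om_4\\
E_7&\om_7&\om_3\\
E_8&&\om_7\\
F_4&\om_4&\\
G_2&\om_1&
\end{array}$$
If $\mu=\theta+\nu$, we are done. So let $\mu=2\theta-\al_k$. Every element of $\Phi\cup\{0\}$ other than $\theta$ is $\preceq\theta-\al_k$. The sums of two distinct elements of $\Phi\cup\{0\}$ therefore form a $W$-stable set of weights $\preceq\mu$, and so they are weights of $V$.

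Let $q\geq2$ be the largest number of roots sharing a value at $s$, and let $\al,\be$ be two of $q$ such roots. For each $\de\in(\Phi\cup\{0\})\setminus\{\al,\be\}$, the weights $\de+\al$ and $\de+\be$ show that $\al(s)\de(s)$ is a multiple eigenvalue. If $q\geq3$, then $\de(s)$ runs through all of $\Pi(\theta)(s)$, and Lemma \ref{cox} applies. If $q=2$, then $\de(s)$ takes at least $1+(|\Phi|-2)/2=nh/2\geq h$ values.
\end{proof}

At small level we restrict to subsystem subgroups of rank at most $2$, a technique also used in \cite[\S6]{Se} and \cite{TZ14}.

\begin{propo}\label{sat}
Let $p>e(G)$ and let $\om$ be $p$-restricted with $\ell(\om)\leq2$. Then $M(V_\om)$ is saturated.
\end{propo}

\begin{proof}
Write $m(\eta)$ for the multiplicity of $\eta$ in $V_\om$. Let $m(\mu)>1$ and $\pr\mu\al>0$. We show that $m(\mu-\al)\geq m(\mu)$. For a closed subsystem $\Delta\ni\al$, let $U_\Delta$ be the sum of the weight spaces for the weights in $\mu+\ZZ\Delta$. It is a module for the subsystem subgroup of $\Delta$, and distinct weights of $U_\Delta$ remain distinct for this subgroup. So it suffices to prove the inequality in each composition factor of $U_\Delta$, for one choice of $\Delta$.

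\emph{Case 1: $e(G)=1$ and $p\neq2$, or $G=G_2$.} Take $\Delta=\{\pm\al\}$. All weights $\eta$ satisfy $|\pr\eta\al|\leq2$ if $e(G)=1$. For $G_2$ we have $\om\preceq2\om_1$, so $|\pr\eta\al|\leq4$, while $p>4$. Hence the composition factors are $p$-restricted $A_1$-modules. Their weights form unbroken strings with multiplicity $1$, and the inequality follows.

\emph{Case 2: $e(G)=2$.} Every root lies in a closed subsystem $\Delta$ of type $C_2$. A composition factor of $U_\Delta$ has highest weight $a\om_1+b\om_2$ with $a+b\leq2$, which is $p$-restricted. By Theorem \ref{premet}, if $\mu$ occurs in this factor then so does $\mu-\al$. In the six corresponding Weyl modules, of dimensions $1,4,5,10,14,16$, the only multiple non-zero weights are the minuscule weights in the last one. If $\mu$ restricts to one of these, then $\mu-\al$ is the reflection of $\mu$ in $\al$. The inequality follows.

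\emph{Case 3: $e(G)=1$ and $p=2$.} Here $n\geq2$. We may assume that $\pr\mu\al=2$, as otherwise $\mu-\al$ is conjugate to $\mu$.

We claim that $\mu\notin2\Om$. Suppose otherwise. Then $\mu$ is conjugate to some $2\om_i$, and $2\om_i\neq\om$. So $2\om_i+\al_j$ is a weight for some $j$, and $j\neq i$ because $\ell(\om)\leq2$. Remove node $i$ from the Dynkin diagram, and let $l$ be the neighbour of $i$ in the component containing $j$. The Weyl group of this component fixes $\om_i$ and carries $\al_j$ to $-\al_l$. Hence $2\om_i-\al_l$ is a weight. But $\pr{2\om_i-\al_l}{\al_i}=3$, which proves the claim.

The roots not orthogonal to $\al$ generate $R$. (For $\al=\theta$, join a simple root not orthogonal to $\theta$ to $\theta$ by a chain of roots, adding one simple root at a time.) By the claim, there is therefore a root $\be$ with $\pr\be\al=1$ and $\pr\mu\be$ odd. The integers $\pr\mu\be$ and $\pr\mu{\al-\be}$ are at most $2$ and have sum $2$, so both equal $1$.

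Let $\Delta$ be the subsystem of type $A_2$ with base $\be,\al-\be$. Then $\mu$ restricts to its highest root and $\mu-\al$ restricts to zero. By the bound on the level, each composition factor of $U_\Delta$ is trivial or the $8$-dimensional adjoint module. The inequality holds in both.
\end{proof}

\begin{corol}\label{red}
Let $p>e(G)$ and let $\om\neq0$ be $p$-restricted. If $r(V_\om)<h$, then $(G,\om)$ is as in the conclusion of Theorem~$\ref{list}$.
\end{corol}

\begin{proof}
Theorem \ref{premet} and Proposition \ref{high} give $\ell(\om)\leq2$. If $M(V_\om)$ contained a non-zero weight, then by Proposition \ref{sat} it would contain some $\Pi(\lam)$ with $\lam\neq0$. Lemma \ref{cox} would then give $r(V_\om)\geq h$. So $M(V_\om)\subseteq\{0\}$.
\end{proof}

\section{Classical groups}

In this section $s\in\Sigma$. We freely replace $s$ by a $W$-conjugate, and a relation by its negative.

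\subsection{Groups of type $A_n$}

\begin{lemma}\label{typeA}
Let $G=A_n$, $p=3$ and $V=V_{\om_i+\om_j}$ with $j\in\{i,i+1\}$. Put $d=i+j$. If $d\in\{3,2n-1\}$, then $r(V)\geq n-1$. If $n\geq4$ and $4\leq d\leq2n-2$, then $r(V)\geq h$.
\end{lemma}

\begin{proof}
Here $h=n+1$. Passing to the dual module, assume that $3\leq d\leq h$. By Theorem \ref{premet}, the weights of $V$ are the vectors in $\{0,1,2\}^h$ with coordinate sum $d$. Up to sign and permutation of coordinates, a relation of $s$ is one of
$$(1,1,-1,-1),\qquad(2,-1,-1),\qquad(2,-2).$$
If there is a relation of the first kind, then $s$ does not separate $\Pi(\om_2)$. As $\Pi(\om_2)+\Pi(\om_{d-2})\subseteq\Om(V)$, Lemmas \ref{cox} and \ref{shift} give $r(s,V)\geq h$.

So assume that there is none. Then $s$ separates $\Pi(\om_2)$, and we may take a relation $\ga=2\ep_1-\mu$ with $\mu=\ep_2+\ep_3$ or $\mu=2\ep_2$. If $d=3$, the pairs of weights $\mu+\ep_k$, $2\ep_1+\ep_k$ with $3\leq k\leq h$ give $n-1$ multiple eigenvalues.

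Now let $d\geq4$ and $h\geq5$. Put $\nu=\ep_5+\cdots+\ep_d$, so that $\nu=0$ if $d=4$. We look for vectors $\kappa$ such that $\mu+\nu+\kappa$ and $2\ep_1+\nu+\kappa$ are both weights. If $\mu=\ep_2+\ep_3$, we can take $\kappa=\ep_k+\ep_l$ with $2\leq k<l\leq h$. This gives $\binom{h-1}2\geq h$ multiple eigenvalues.

Finally suppose that all relations are of the third kind, so $\mu=2\ep_2$. As $\ep_3(s),\ep_4(s),\ep_5(s)$ are distinct, we may renumber so that $\ep_3(s)^2\neq\ep_4(s)^2$. Take for $\kappa$ the vectors $2\ep_3$, $2\ep_4$ and $\ep_k+\ep_l$ with $3\leq k<l\leq h$. They are separated by $s$, and there are $\binom{h-2}2+2\geq h$ of them.
\end{proof}

\subsection{Groups of type $B_n$, $C_n$ and $D_n$}

In the next lemma we regard $C_2$ as $B_2$ and $A_3$ as $D_3$, so that their weight $2\om_2$ becomes $2\om_1$.

\begin{lemma}\label{orth}
Let $G=B_n$, $n\geq2$, or $G=D_n$, $n\geq3$. Let $p\neq2$ and $V=V_{2\om_1}$. Then $r(V)\geq3$, and $r(V)\geq4$ if $0\in M(V)$.
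\end{lemma}

\begin{proof}
Put $P=\Pi(\om_1)$, so that $\Om(V)=P+P$. If $s$ does not separate $P$, then $r(s,V)\geq h\geq4$ by Lemmas \ref{cox} and \ref{shift}. Assume that $s$ separates $P$. It suffices to find three multiple eigenvalues different from $1$.

Write a relation as $\ga=x_1+x_2+x_3+x_4$ with $x_i\in P$, $x_1\neq x_2$ and $x_3\neq x_4$. Put $z_i=x_i(s)$. If $\{i,j,k,l\}=\{1,2,3,4\}$, the weights $x_i+x_j$ and $-x_k-x_l$ differ by $\ga$, so $z_iz_j$ is multiple. Moreover $z_iz_j\neq1$. Indeed, otherwise $z_kz_l=1$ as well, and separation gives $x_i=-x_j$ and $x_k=-x_l$, whence $\ga=0$.

If three of the $x_i$ are distinct, the three products of their values in pairs are distinct. Otherwise $\ga=2x_1+2x_2$, and $z_1^2$, $z_1z_2$, $z_2^2$ are multiple and different from $1$. Then $z_1z_2=-1$. As $z_1\neq z_2$, the only possible coincidence is $z_1^2=z_2^2$. It would give $z_2=-z_1$ and $z_1^2=1$, which is false.
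\end{proof}

\begin{lemma}\label{weil}
Let $G=C_n$, $p=5$ and $\om\in\{\om_{n-1}+\om_n,2\om_n\}$. If $n\geq3$, then $r(V_\om)\geq h$. If $n=2$ and $\om=\om_1+\om_2$, then $r(V_\om)\geq2$.
\end{lemma}

\begin{proof}
By Theorem \ref{premet}, the weights are the integer vectors in $[-2,2]^n$ whose coordinate sum has the same parity as that of $\om$. Up to $W$, a relation $\ga$ is one of
$$(1,1,1,1),\qquad(2,1,1),\qquad(2,2),\qquad(3,1),\qquad(4).$$
Let $D$ be the set of weights $\mu$ with $-2\leq\mu_i\leq2-\ga_i$ for all $i$. Then $r(s,V_\om)\geq|D(s)|$. For the first three kinds of relation, $D$ contains all weights in $[-2,0]^n$. So it contains a translate of $\Pi(\om_1)$ or of $\Pi(\om_2)$, and $|D(s)|\geq h$.

Assume that $s$ has no relation of these three kinds. Then $s$ separates $\Pi(\om_2)$, which consists of $0$ and the short roots. If $n=2$ and $\om=\om_1+\om_2$, then $D$ contains $(-2,\pm1)$, and these have distinct values. Let $n\geq3$, and let $\kappa$ be whichever of $-2\ep_1$ and $-2\ep_1+\ep_3$ is a weight.

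If $\ga=(3,1)$, then $\kappa+\de\in D$ for all $\de\in\Pi(\om_2)$ with $\de_1\geq0$. This gives $2(n-1)^2+1\geq2n$ values.

There remains the case where all relations are conjugate to $\ga=4\ep_1$. By regularity $\ep_1(s)^2=-1$ and $\ep_j(s)^4\neq1$ for $j>1$. So $s$ separates the set consisting of $0$, $\pm2\ep_2$ and the $\pm\ep_i\pm\ep_j$ with $2\leq i<j\le n$. Its translate by $\kappa$ lies in $D$, and it has $2(n-1)(n-2)+3\geq2n$ elements.
\end{proof}

When $p=e(G)$ we use a theorem of Steinberg \cite[Theorem 11.1]{St}. Write a $p$-restricted weight as $\om=\om'+\om''$, with $\om'$ supported on the short simple roots and $\om''$ on the long ones. Then
\begin{equation}\label{stein}
V_\om\cong V_{\om'}\otimes V_{\om''}.
\end{equation}

\begin{propo}\label{two}
Let $G=B_n$ or $C_n$, let $p=2$, and let $\om\neq0$ be $2$-restricted. Every regular element of $T$ has at least $h$ distinct eigenvalues on $V_\om$. If $\om\notin\{\om_1,\om_2,\om_n\}$, then $r(V_\om)\geq h$.
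\end{propo}

\begin{proof}
Here $h=2n$. Put $X=\{\pm\ep_i\}$ and $\Psi=\{\pm\ep_i\pm\ep_j:i\neq j\}$. In both types, an element $t\in T$ is regular exactly when it separates $X$. So the values $\ep_i(t)$ of a regular element define a regular element in either group.

For regular $t$, each of $X$, $\Psi$ and $\Om(V_{\om_n})$ takes at least $2n$ values. For $X$ this is clear. Lemma \ref{cox} for $C_n$ gives $|\Psi(t)|\geq2n-1$, and $|\Psi(t)|$ is even because inversion acts on $\Psi(t)$ without fixed points. The weights of $V_{\om_n}$ are the spin weights for $B_n$ and their doubles for $C_n$. Since squaring is injective, Lemma \ref{cox} for $B_n$ covers both.

Write $\om=\lam+a\om_n$, where $a\in\{0,1\}$ and $\lam=(l_1,\ldots,l_n)$ with $l_n=0$ and $l_i-l_{i+1}\in\{0,1\}$. The $B_n$-module $V_\lam$ is the pull-back of the $C_n$-module $V_\lam$ along the special isogeny. So they have the same character in terms of the $\ep_i$, and we compute it in $C_n$. Write $\Pi_C$ for $\Pi$ in that root system.

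If $n=2$, then $\lam\in\{0,\om_1\}$. If $n\geq3$, the root subgroups for $\Psi$ generate a subgroup $H\supseteq T$ of type $D_n$. The restriction of $V_\lam$ to $H$ has a composition factor $U$ of highest weight $\lam$, which is $2$-restricted for $H$. Because $l_n=0$, the sets $\Pi(\lam)$ for $D_n$ and for $C_n$ coincide. Both consist of the integer vectors whose coordinate sum is congruent to $\sum l_i$ modulo $2$, and whose $k$ largest absolute values of coordinates have sum at most $l_1+\cdots+l_k$ for every $k$. So Theorem \ref{premet} for $H$ gives $\Om(V_\lam)=\Pi_C(\lam)$. In particular $\Om(V_\lam)$ contains $X$ or $\Psi$ if $\lam\neq0$, and the first assertion follows from \eqref{stein}.

Now let $s\in\Sigma$. We claim that $r(s,V_\lam)\geq2n$ if $\lam\notin\{0,\om_1,\om_2\}$.

(i) Let $l_1\geq3$. Then $l_2\geq2$, so $\Pi_C(\lam)$ contains $(3,1)$ or $(3,2)$. Hence it contains $\Pi_C(2,1)+Y$ with $Y=X$ or $\Psi$. Let $\ga$ be a relation of $s$. If its coordinate sum is even, then $\ga\in\Pi_C(4,2)$. If it is odd, then $G=B_n$, $\ga$ is conjugate to $(2,1)$ or $(1,1,1)$, and $2\ga\in\Pi_C(4,2)$. Now $\Pi_C(4,2)=\Pi_C(2,1)-\Pi_C(2,1)$, so $s$ does not separate $\Pi_C(2,1)$. As in Lemma \ref{shift}, $r(s,V_\lam)\geq|Y(s)|\geq2n$.

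(ii) Let $l_1=2$. All weights have coordinates in $[-2,2]$. For $k=2,3$, the weight spaces for weights supported on the first $k$ coordinates sum to a module for a subgroup $C_k$. If $\sum l_i$ is odd, then $(2,1)$ is a weight, and it is the highest weight of a $C_2$-composition factor. This factor is $V_{\om_1}\otimes V_{\om_2}$, in which $\ep_1$ has multiplicity $2$. Hence $X\subseteq M(V_\lam)$.

If $\sum l_i$ is even, then $(2,1,1)$ is a weight. A $C_3$-composition factor containing it has highest weight $(2,1,1)$, $(2,2,0)$ or $(2,2,2)$. The last two give Frobenius twists, whose weights have even coordinates. So the factor is $V_{\om_1}\otimes V_{\om_3}$, in which $\ep_1+\ep_2$ has multiplicity $2$. Hence $\Psi\subseteq M(V_\lam)$.

(iii) Let $l_1=1$. Then $\lam=\ep_1+\cdots+\ep_k$ with $3\leq k<n$, which has level $2$ for $H$. Apply Theorem \ref{list} and Proposition \ref{sat} to the simply connected cover of $H$. They show that $M(U)$ contains a non-zero weight and is saturated for $\Psi$. So it contains $X$ or $\Psi$. This completes the proof of the claim.

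It remains to treat $V_\om=V_\lam\otimes V_{\om_n}$ with $\lam\neq0$. By Lemma \ref{tens} we may assume that $s$ has no multiple eigenvalue on either factor. By the claim, and since $0\in M(V_{\om_2})$ for $n\geq3$, this forces $\lam=\om_1$. For $B_n$, every spin weight has multiplicity $n$ in $V_\om$, and we are done. For $C_n$, the $W$-orbit of $(0,1,\ldots,1)$ lies in $M(V_\om)$. This orbit is $X$ if $n=2$ and $\Psi$ if $n=3$. If $n\geq4$, it contains a translate of half of the weights of $V_{\om_n}$, which $s$ separates. So it takes at least $2^{n-1}\geq2n$ values.
\end{proof}

\section{Groups of exceptional type, and Theorems \ref{main}--\ref{distinct}}

For exceptional groups, Corollary \ref{red} already gives Theorem \ref{main} when $p>e(G)$.

\begin{propo}\label{exc}
Let $(G,p)$ be $(F_4,2)$, $(G_2,2)$ or $(G_2,3)$, and let $\om\neq0$ be $p$-restricted. Every regular $s\in T$ has at least $h$ distinct eigenvalues on $V_\om$. If $(G,\om)$ is not in Table~$\ref{tab}$, then $r(V_\om)\geq h$.
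\end{propo}

\begin{proof}
Let $(G,p)=(G_2,2)$. The weights of $V_{\om_1}$ are the short roots. They take at least $5$ values by Lemma \ref{cox}. The number of values is even, as for $\Psi$ above, so it is $6$. The modules $V_{\om_2}$ and $V_{\om_1+\om_2}$ are Weyl modules, so Lemma \ref{cox} applies to both, and Proposition \ref{high} applies to the second.

Now let $p=e(G)$. The modules with $\om=\om'$ have the following weight multiplicities \cite{Lu}.
$$\begin{array}{l|ccc|cc}
&\multicolumn{3}{c|}{F_4}&\multicolumn{2}{c}{G_2}\\
\om&\om_4&\om_3&\om_3+\om_4&\om_1&2\om_1\\ \hline
\text{short roots}&1&4&40&1&2\\
\text{zero weight}&2&6&64&1&3
\end{array}$$
By Lemma \ref{cox}, every regular element has at least $h$ eigenvalues on each of them, and at least $h$ multiple eigenvalues on the three that are not in Table \ref{tab}. The modules with $\om=\om''$ are their twists by the special isogeny of $G$, which preserves regularity. So the same statements hold for these.

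Finally let $\om',\om''\neq0$. The first assertion follows from \eqref{stein}. For the second, by Lemma \ref{tens} we may assume that $s$ has no multiple eigenvalue on either factor. Then $G=G_2$, $\om=\om_1+\om_2$, and $s$ separates the six short roots. The weights of $V_{\om_2}$ are $0$ and the long roots. A short root is the sum of itself and $0$, and also of a short root and a long root. So all short roots are multiple in $V_{\om_1}\otimes V_{\om_2}$, and $r(s,V_\om)\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{distinct}$]
By Steinberg's tensor product theorem we may assume that the highest weight is $p$-restricted. If $p>e(G)$, use Theorem \ref{premet} and Lemma \ref{cox}. Otherwise use Propositions \ref{two} and \ref{exc}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
We must show that $r(V)\geq h$ if $(G,\om)$ is not in Table \ref{tab}. For $0<p\leq e(G)$ this is contained in Propositions \ref{two} and \ref{exc}. For $p>e(G)$, Corollary \ref{red} leaves cases (a)--(d) of Theorem \ref{list}. They are settled by Lemmas \ref{adj}, \ref{orth}, \ref{typeA} and \ref{weil}, respectively.
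\end{proof}

\begin{proof}[Proof of Theorem $\ref{exact}$]
(2) Put $m=h$ if $p\nmid h$, and $m=h+1$ otherwise. Let $\zeta\in F$ be a primitive $m$-th root of unity, and choose $s$ with $\al_i(s)=\zeta$ for all $i$. (For $m=h$ this is Kostant's principal element.) Positive roots have height less than $h$, so $s$ is regular. It is not strongly regular, since $\al_1(s)=\al_2(s)$ if $n\geq2$ and $\al_1(s)=-1$ if $n=1$. It has at most $m$ eigenvalues on $V$, so $r(V)\leq m$. The lower bound is Theorem \ref{main}.

(1) We first check that the tabulated values are lower bounds. In the block $r(V)=1$, either the zero weight is multiple or Lemma \ref{shift} applies with $\lam=\om$ and $\nu=0$. The later blocks are covered by Lemmas \ref{adj}, \ref{typeA}, \ref{orth} and \ref{weil}.

To see that the values are attained, we take $s$ from Lemma \ref{generic} for a suitable $\ga$. All entries have level at most $2$. A difference $\de$ of two weights satisfies $|\pr\de\al|\leq2\ell(\om)$ for every long root $\al$.

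Suppose that $p\neq2$ and $(G,p)\neq(G_2,3)$. Take $\ga=2\theta$. The pairs of distinct congruent weights are $\mu,\mu-2\theta$ with $\pr\mu\theta=2$. So $r(s,V)$ is the number of such $\mu$, increased by $1$ for a starred entry. The number of such $\mu$ is:
\begin{itemize}
\item $0$ if $\ell(\om)=1$;
\item $1$ for $\om=\theta$, and for $2\om_1$, $2\om_n$ in type $A_n$;
\item $2$ for $\om_1+\om_2$ in type $C_2$, namely $\mu=(2,\pm1)$;
\item $3$ for the modules of Lemma \ref{orth}, namely $\mu=2\ep_1,\ \ep_1+\ep_2,\ 2\ep_2$;
\item $n-1$ for $\om_1+\om_2$ in type $A_n$, namely $\mu=2\ep_1+\ep_j$ with $2\leq j\leq n$.
\end{itemize}
Up to graph automorphisms, this gives the tabulated value in every case.

In the remaining characteristics, each entry has $\ell(\om)=1$ or $\om=\theta$. We choose $\ga$ with $\pr\ga\theta=3$. Then $\ZZ\ga$ contains no root, the integer $d$ of Lemma \ref{generic} divides $3$, and distinct weights of a module of level $1$ are incongruent. So only $\om=\theta$ needs attention.

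If $p=2\neq e(G)$, take $\ga=\theta+\be$, where $\be$ is a long root with $\pr\be\theta=1$. Let $\de\neq\de'$ in $\Phi\cup\{0\}$ be congruent. Pairing with $\theta$ shows that $\de-\de'=\pm\ga$ and that one of $\de,\de'$ is $\pm\theta$. So the only such pairs are $\{\theta,-\be\}$ and $\{\be,-\theta\}$, and $r(s,V_\theta)=3$.

If $p=e(G)$, let $\ga$ be the sum of $\theta$ and the highest short root. For $G_2$ this is $5\al_1+3\al_2$, so $d=1$ there. The entry $\om=\theta$ occurs for $B_n$, $F_4$ and $G_2$, and the non-zero weights of $V_\theta$ are the long roots. The lattice they span does not contain $\ga$, and larger multiples of $\ga$ are excluded by pairing with $\theta$. So $s$ separates $\Om(V_\theta)$, as required.
\end{proof}

\section{Proofs of Theorems \ref{growth} and \ref{tensor}}

We use Kneser's theorem in the following form \cite[Ch.~4]{Na}. Let $S_1,\ldots,S_m$ be finite non-empty subsets of an abelian group, and let $K$ be the stabilizer of the product set $S_1\cdots S_m$. Then
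$$|S_1\cdots S_m|\geq\sum_i|S_iK|-(m-1)|K|.$$
The estimate that we draw from it is a familiar one in additive combinatorics; compare \cite{Ol}.

\begin{proof}[Proof of Theorem $\ref{growth}$]
Put $m=a-2$. Write the highest weight as $\lam+\nu_1+\cdots+\nu_m$, where the $\nu_i$ are fundamental weights and $\lam$ is a sum of two fundamental weights. Then $\ell(\lam)\geq2$. Put $S_i=(\Pi(\nu_i)-\nu_i)(s)$. By Theorem \ref{premet}, Lemma \ref{shift} and \eqref{sum}, we have $r(s,V)\geq|S_1\cdots S_m|$.

The set $\Pi(\nu_i)-\nu_i$ contains $0$ and generates $R$. So $S_i$ contains $1$ and generates the group $\Gamma=R(s)$, which has order $o>1$. Thus $|S_i|\geq b$, where $b=2$ in general and, by Lemma \ref{cox}, we may take $b=h$ if $s$ is regular.

Apply Kneser's theorem in $\Gamma$. If $K=\Gamma$, the product has $o$ elements. Otherwise each $S_i$ meets at least two cosets of $K$, so $|S_iK|-|K|\geq|S_iK|/2\geq b/2$. The product then has at least $b+(m-1)b/2=(a-1)b/2$ elements.
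\end{proof}

\begin{proof}[Proof of Theorem $\ref{tensor}$]
The module $V$ is the tensor product of Frobenius twists of the $V_{\lam_i}$.

(1) Let $s\in\Sigma$. If a non-zero $\lam_i$ is not in the block $r(V)=0$, then $r(s,V_{\lam_i})\geq1$ by Theorem \ref{exact}. Lemma \ref{tens} and Theorem \ref{distinct} give $r(s,V)\geq h$. If $n=1$ and all non-zero $\lam_i$ equal $\om_1$, then $s$ has eigenvalues $\pm\sqrt{-1}$ on each factor, so $r(s,V)=2=h$.

(2) We find $\ga\in\Phi+\Phi$, primitive in $R$ and with no root in $\ZZ\ga$, that has the following property.

\smallskip
$(*)$ If $\lam$ is in the block $r(V)=0$ and $\de\in pR+\ZZ\ga$ is a difference of two weights of $V_\lam$, then $\de=0$.
\smallskip

This suffices. Indeed, suppose that $\sum p^i\de_i\in\ZZ\ga$, where each $\de_i$ is a difference of weights of $V_{\lam_i}$. As $R/\ZZ\ga$ is torsion-free, the first non-zero $\de_i$ would lie in $pR+\ZZ\ga$. So all $\de_i$ vanish. The $V_{\lam_i}$ have no multiple weights. It follows that the weights of $V$ have multiplicity $1$ and are pairwise incongruent modulo $\ZZ\ga$, and Lemma \ref{generic} gives $r(V)=0$.

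Since $p>2e(G)$, the block has no entries for $F_4$ or $E_8$. We treat the other types in turn, with $\de$ as in $(*)$.

For $A_n$, $B_n$ and $D_n$, take $\ga=(2,-1,-1)$. Then $\de\equiv t\ga\pmod p$ coordinatewise for some integer $t$, and the coordinates of $\de$ lie in $[-2,2]$. If $p\mid t$, then $\de=0$. Otherwise $\de$ has exactly three non-zero coordinates. This excludes $\lam=\om_1$ for $B_n$ and $D_n$, and in the other cases the coordinates of $\de$ lie in $[-1,1]$. So $t$ and $2t$ are both $\pm1$ modulo $p$. Hence $p=3$, and $G$ is $A_n$ or $D_n$. But then the coordinate sum of $\de\in R$ must be even, a contradiction.

For $C_n$, take $\ga=(3,1)$. The coordinates $c_1,\ldots,c_n$ of $\de$ lie in $[-2,2]$ and have even sum, and $c_j=0$ for $j\geq3$. The integer $c_1-3c_2$ is even, is divisible by $p\geq5$, and has absolute value at most $8$. So $c_1=3c_2$, whence $\de=0$.

For $E_6$ and $E_7$, take $\ga=2\theta-\al_k$ as in Proposition \ref{high}. This is the fundamental weight $\om_4$ or $\om_3$, respectively. If a simple root $\al$ is orthogonal to $\ga$, then $\pr\de\al$ is divisible by $p$ and lies in $[-2,2]$, so it vanishes. Hence $\de\in\ZZ\ga$. As $\pr\ga\theta=3$, we get $\de=0$.

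For $G_2$, take $\ga=\al_1-\al_2$. The height map identifies $R/\ZZ\ga$ with $\ZZ$. The seven weights of $V_{\om_1}$ have heights $-3,\ldots,3$, which are distinct modulo $p\geq7$.
\end{proof}

\begin{rem}\label{last}
(1) The factor $h/2$ in Theorem \ref{growth} cannot be increased in general. Let $p=0$ and $G=A_{2q-1}$ with $q\geq2$. Let $s$ be a scalar multiple of the diagonal matrix with entries $\xi^{\pm1}\zeta$, where $\zeta$ runs over the $q$-th roots of unity and $\xi$ has infinite order. Then $s\in\Sigma$ and $o=\infty$, while $s$ has only $(a+1)h/2$ distinct eigenvalues on $V_{a\om_1}$.

(2) Some restriction on $p$ is needed in Theorem \ref{tensor}(2). Let $G=A_2$, $p=2$ and $\om=3\om_1$. Up to conjugacy and a central factor, every $s\in\Sigma$ is ${\rm diag}(c,1,c^{-1})$ with $c\neq1$. Both $c$ and $c^{-1}$ are multiple eigenvalues of this element on $V_\om$.
\end{rem}

\section{Table}

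A star marks the entries whose zero weight is multiple. The entries with $r(V)\leq1$ are those of \cite[Theorem 1.4]{TZ22}, where $2\om_2$ in item (iii) is to be read as $2\om_n$.

\begin{table}[ht]
$$\begin{array}{|c|l|l|l|}\hline
r(V)&G&\om&\text{conditions}\\ \hline\hline
0&A_n&\om_1,\ldots,\om_n&\\
&B_n&\om_1,\ \om_n&\\
&C_n&\om_1&\\
&C_n&\om_{n-1}&p=3\\
&C_n&\om_n&n\leq3\text{ or }p\in\{2,3\}\\
&D_n&\om_1,\ \om_{n-1},\ \om_n&\\
&E_6&\om_1,\ \om_6&\\
&E_7&\om_7&\\
&F_4&\om_4&p=3\\
&G_2&\om_1&\\
&G_2&\om_2&p=3\\ \hline
1&A_n&2\om_1,\ 2\om_n&p\neq2\\
&B_n&\om_2\ \star&p=2\\
&C_n&\om_2\ \star&n\geq3,\ (n,p)\neq(3,3)\\
&C_4&\om_4\ \star&p\neq2,3\\
&F_4&\om_4\ \star&p\neq3\\
&F_4&\om_1\ \star&p=2\\ \hline
2&\text{any, }n\geq2&\theta\ \star&p\neq2,\ (G,p)\neq(A_2,3),(G_2,3)\\
&C_2&\om_1+\om_2&p=5\\ \hline
3&A_n\,(n\geq3),\,D_n,\,E_n,\,G_2&\theta\ \star&p=2\\
&A_3&2\om_2&p=3\\
&C_2&2\om_2&p=5\\ \hline
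4&B_n,\ D_n&2\om_1\ \star&p\neq2\\
&D_4&2\om_3\ \star,\ 2\om_4\ \star&p\neq2\\ \hline
n-1&A_n,\ n\geq2&\om_1+\om_2,\ \om_{n-1}+\om_n&p=3\\ \hline
\end{array}$$
\caption{The non-trivial $p$-restricted irreducible modules $V=V_\om$ with $r(V)<h$}\label{tab}
\end{table}

\end{document}
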